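\documentclass[aps,pra,amssymb,amsfonts]{revtex4}
\usepackage{amsmath}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cM}{{\cal M}}

\begin{document}

\title{Entropy growth under full random matrices: exact laws at all times for Gaussian and non-Gaussian entries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how the Shannon entropy and the von Neumann entanglement entropy of a basis state evolve under a real symmetric $D\times D$ random matrix with independent entries. The expressions have no fitting parameter, and their errors are proved to vanish as a power of the dimensions. If the entries have a mildly regular density, they hold uniformly over all times, including those far beyond the Heisenberg time. For other distributions, such as random signs, they hold up to times $D^{1-\epsilon}$. The entanglement entropy is universal, whereas the Shannon entropy keeps a transient memory of the distribution of the entries. Both laws follow from a limit theorem for the entries of $f(H)$ that is valid for all bounded functions $f$ at once.
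\end{abstract}

\maketitle

\section{Introduction}

An isolated quantum system that starts in a simple state becomes complex in two ways. It spreads over the basis vectors, as measured by the Shannon entropy $S_{Sh}$, and its parts become entangled, as measured by the von Neumann entropy $S_{vN}$. Full random matrices supply the reference curves against which both processes are judged in chaotic many-body systems. Such curves are most useful when they contain no adjustable number and when one knows which of their features depend on the ensemble.

For the Gaussian orthogonal ensemble (GOE) of dimension $D$, Torres-Herrera, Karp, T\'avora and Santos~\cite{TKTS} adapted an approximation of Flambaum and Izrailev~\cite{FI} and described both entropies with
\begin{equation}
\cS(W,N)=-W\ln W-(1-W)\ln\frac{1-W}{N},
\label{ansatz}
\end{equation}
where $W$ is the survival probability. The constant $N$ was taken from the numerical saturation value, and no error bound was given. For the Shannon entropy, $N$ came out above the eigenstate value $0.48D$, and the reason was left open.

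Much has since been learned about rotation-invariant ensembles. Haar integrals give the evolution of purities and R\'enyi entropies~\cite{YouGu,CG,SC}, complementing the earlier description of the reduced state by noncentral Wishart matrices~\cite{VZ}. Volya and Zelevinsky~\cite{Volya} observed that the real and imaginary parts of the GOE amplitudes have different widths, and obtained the time-dependent participation ratio. For nonresonant Hamiltonians, Porter--Thomas statistics are known to emerge when time is sampled over an infinite interval~\cite{Mark}.

Less is known without rotation invariance. For a fixed function $f$, a rescaled off-diagonal entry of $f(H)$ converges to a multiple of the corresponding entry of $H$ plus a Gaussian~\cite{PRS,LP}, and bounded variation of $f$ suffices~\cite{ES}. Limit theorems for $\Tr[f(H)O]$, with $O$ of large rank, allow $f$ to vary on any scale well above the level spacing~\cite{CES}. Eigenstate components are jointly Gaussian in fixed number~\cite{BY,BL}, and up to $D^{1/2-\epsilon}$ of them are so for smooth entries~\cite{BL}. These results do not reach $e^{-iHt}$ beyond the Heisenberg time. There, every amplitude involves all $D$ eigenstates, with phases that change from one level to the next and are correlated with the eigenstates.

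In this work, we prove a limit theorem for $f(H)$ that requires no smoothness of $f$, holds for all bounded $f$ simultaneously, and has a power-law error. It yields both entropies at every time. The key step is to show that the eigenstates can be rotated inside narrow energy windows at a small cost in relative entropy. Local rotation invariance is a familiar hypothesis in studies of thermalization~\cite{Deutsch,FK}. Here, we derive a quantitative form of it from the independence of the entries.

Section~\ref{sec2} states and derives the results. Section~\ref{sec3} discusses the reference values that they provide for spin models.

\section{Full Random Matrices and Entropy Growth}\label{sec2}

The results are stated in Section~\ref{model}. The limit theorem is derived in Sections~\ref{eigenvalues}--\ref{alltimes} and the entropies in Section~\ref{entropies}. Their time dependence is analyzed in Section~\ref{relaxation}.

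\subsection{Model and Main Results}\label{model}

In a basis $|\phi_k\rangle$, we take
\begin{equation}
H_{jk}=H_{kj}=\frac{x_{jk}}{\sqrt D}\quad(j<k),\qquad H_{jj}=\frac{\sqrt2\,x_{jj}}{\sqrt D}.
\label{H}
\end{equation}
The $x_{jk}$ are independent copies of a real variable $\xi$ with mean zero, variance one and finite moments of all orders. Gaussian $\xi$ gives the GOE. The eigenvalues $E_\alpha$ are in increasing order and the eigenstates are $|\psi_\alpha\rangle$. The limiting density of states is $\rho(E)=\sqrt{4-E^2}/(2\pi)$, so the Heisenberg time is of order $D$.

We call $\xi$ \emph{regular} if it has a density $p$ such that, for some $0<\nu\le1$ and all $y$,
\begin{equation}
\int|p(x+y)-p(x)|\,dx\le C|y|^\nu .
\label{regular}
\end{equation}
Every density of bounded variation qualifies, including the box distribution. Fix $0<\epsilon_0\le1/2$. The \emph{admissible times} are all real $t$ if $\xi$ is regular, and $|t|\le D^{1-\epsilon_0}$ otherwise. Constants $C,c>0$ depend only on the law of $\xi$ and on $\epsilon_0$, and $D$ is large. The ensemble average is $\E$. We write $\langle F\rangle=\Tr F/D$, $\|F\|_2=\langle FF^\dagger\rangle^{1/2}$, and $\|F\|$ for the operator norm.

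For a complex symmetric matrix $F$, set $a=\langle F\rangle$, $b=\langle HF\rangle$ and $F^\circ=F-a-bH$. Let $\cL(F,H)$ be the law of
\begin{equation}
Y=b\,\xi+Z,\qquad \E_Y|Z|^2=\langle F^\circ F^{\circ\dagger}\rangle,\qquad \E_YZ^2=\langle F^\circ F^\circ\rangle .
\label{Y}
\end{equation}
Here, $Z$ is a centered complex Gaussian independent of $\xi$, and $\E_Y$ averages over both at fixed $F$ and $H$. Let $\mu_j(F)$ be the empirical distribution of the $D$ numbers $\sqrt D\,(F-a)_{kj}$ in column $j$. The Wasserstein distance $d_W$ between two laws is the smallest root-mean-square difference over their couplings.

\medskip\noindent
\textbf{Result 1 (amplitudes).} \emph{If $\xi$ is regular, then}
\begin{equation}
\E\,\sup_{|f|\le1}\ \frac1D\sum_{j=1}^D d_W^2\big(\mu_j(f(H)),\,\cL(f(H),H)\big)\le CD^{-c},
\label{R1}
\end{equation}
\emph{where $f$ runs over all complex functions bounded by one. For arbitrary $\xi$, the same bound holds with $f$ restricted to $e^{-iEt}$, $|t|\le D^{1-\epsilon_0}$.}
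\medskip

The average over $j$ is needed. For a given column $j$ and any $k\ne j$, the choice $f(E_\alpha)=\mathrm{sgn}(\langle\phi_k|\psi_\alpha\rangle\langle\psi_\alpha|\phi_j\rangle)$ produces an entry of order one even in the GOE.

Now let $|\Psi(t)\rangle=e^{-iHt}|\phi_{ini}\rangle$, $W_k=|\langle\phi_k|\Psi(t)\rangle|^2$ and $S_{Sh}=-\sum_kW_k\ln W_k$. To define $S_{vN}=-\Tr\rho_A\ln\rho_A$, we identify the $|\phi_k\rangle$ with the product basis of $\bigoplus_i\mathbb C^{A_i}\otimes\mathbb C^{B_i}$. A single term is an ordinary bipartition, and several terms describe a sector of a conserved charge. Put $D_A=\sum_iA_i$, $D_B=\sum_iB_i$, $m_i=\min(A_i,B_i)$ and $m_i'=\max(A_i,B_i)$. With $a=a(t)$, $b=b(t)$ and $Y$ computed for $F=e^{-iHt}$, define $W=|a|^2$, $v=\E_Y|Y|^2$ and
\begin{equation}
\ln N_{Sh}(t)=\ln D-\E_Y\Big[\frac{|Y|^2}{v}\ln\frac{|Y|^2}{v}\Big],\qquad
\ln N_{vN}=\sum_i\frac{m_im_i'}{D}\Big[\ln\frac{D}{m_i'}-\frac{m_i}{2m_i'}\Big].
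\label{N}
\end{equation}
If $v=0$, we set $N_{Sh}=D$. These quantities depend on $H$ only through its eigenvalues.

\medskip\noindent
\textbf{Result 2 (entropies).} \emph{Uniformly over the admissible times, $\E|W_{ini}-W|\le CD^{-c}$ and}
\begin{align}
\E\,\big|S_{Sh}(t)-\cS(W,N_{Sh}(t))\big|&\le CD^{-c},\label{R2a}\\
\E\,\big|S_{vN}(t)-\cS(W,N_{vN})\big|&\le CD^{-c}+C\sqrt{\frac{D_A+D_B}{D}}\,\ln D .\label{R2b}
\end{align}
\emph{If the error in (\ref{R2a}) is averaged over the $D$ initial states, the supremum over admissible times can be taken inside $\E$.}

\subsection{Eigenvalues: Semicircle Law and Rigidity}\label{eigenvalues}

Let $G(z)=(H-z)^{-1}$, $G^0(z)=\int\rho(E)\,dE/(E-z)$, and let $E^0_\alpha$ be the $\alpha/D$ quantile of $\rho$. Put $\epsilon=\epsilon_0/100$. The local semicircle law and rigidity~\cite{EYY,EKYY}, together with the moment assumption, give
\begin{equation}
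|G_{jk}(z)-\delta_{jk}G^0(z)|\le\frac{D^\epsilon}{\sqrt{D|\mathrm{Im}\,z|}},\qquad
|E_\alpha-E^0_\alpha|\le D^{-1/2},\qquad |x_{jk}|\le D^\epsilon
\label{local}
\end{equation}
for all indices, $|\mathrm{Re}\,z|\le5$ and $D^{\epsilon-1}\le|\mathrm{Im}\,z|\le10$. The failure probability is smaller than any power of $1/D$, uniformly over entry laws with given moment bounds. Let $\Omega$ be the event that (\ref{local}) holds for $H$ and for its $D$ principal minors of size $D-1$. The quantities averaged below have moments bounded by powers of $D$, so the complement of $\Omega$ contributes negligibly.

We need two consequences on $\Omega$. First, for $r=0,1,2$,
\begin{equation}
\Big|(H^re^{-iHt})_{jk}-\delta_{jk}\!\int\! E^re^{-iEt}\rho(E)\,dE\Big|\le CD^\epsilon\sqrt{\frac{1+|t|}{D}} .
\label{L1}
\end{equation}
This is trivial if $1+|t|>D^{1-\epsilon}$. Otherwise, use Cauchy's formula on the rectangle with corners $\pm4\pm i/(1+|t|)$. On its parts with $|\mathrm{Im}\,z|<D^{\epsilon-1}$, both resolvents are bounded. For $r=0,1$, the integrals are
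\begin{equation}
a_0(t)=J_1(2t)/t,\qquad b_0(t)=-2iJ_2(2t)/t ,
\label{bessel}
\end{equation}
with Bessel functions $J_1,J_2$. Notice that $a_0$ is absolutely integrable.

Second, if $P$ is the spectral projector of any interval, then
\begin{equation}
P_{jj}=\langle P\rangle+O(D^{-1/4}).
\label{L2}
\end{equation}
Indeed, the left side of (\ref{L1}) with $r=0$ is also at most $C|t|$. Esseen's inequality with cutoff $D^{1/3}$ then shows that each $P_{jj}$ is within $O(D^{-1/4})$ of the semicircle weight of the interval. This inequality and the other standard ones that we use are stated in Section~\ref{methods}.

\subsection{Time Evolution: Below the Heisenberg Time}\label{short}

\subsubsection{A Convenient Distance}

For a law $\mu$ on $\mathbb C=\mathbb R^2$, let $\hat\mu$ be its characteristic function and $v(\mu)=\int|y|^2d\mu$. Define
\[
d(\mu,\mu')=|v(\mu)-v(\mu')|+\int\frac{|\hat\mu(\theta)-\hat\mu'(\theta)|}{(1+|\theta|)^6}\,d^2\theta,\qquad
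\Delta(F,H)=\frac1D\sum_jd\big(\mu_j(F),\cL(F,H)\big).
\]
Convolving both laws with a centered Gaussian does not increase $d$. Moreover,
\begin{equation}
d\le C\sqrt{1+v(\mu)+v(\mu')}\;d_W,\qquad d_W^2\le C(d+d^{1/20}),
\label{dd}
\end{equation}
where the second bound assumes that the fourth moment of $\mu'$ is bounded.

The first bound is immediate, and so is the second for $d>1$. For $d\le1$, smooth both laws with a Gaussian of width $\eta$. The resulting densities differ by at most $C\eta^{-6}d$. Splitting the plane at radius $1/\eta$ gives a coupling of the original laws with $\E|y-y'|\le C(\eta+\eta^{-9}d)$. Choose $\eta=d^{1/10}$. In terms of $L^p$ norms,
\[
\E|y-y'|^2\le d+2\|y-y'\|_{4/3}\|y'\|_4\le d+C\|y-y'\|_1^{1/2}\le Cd^{1/20}.
\]

For $\|F\|,\|F'\|\le1$ and $\|H\|,\|H'\|\le3$, we also have
\begin{equation}
d_W\big(\cL(F,H),\cL(F',H')\big)+|\Delta(F,H)-\Delta(F',H')|\le C\big(\|F-F'\|_2+\|H-H'\|_2\big).
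\label{lip}
\end{equation}
To see this, couple the columns entry by entry, and realize $Z$ as $D^{-1/2}\sum_{jk}F^\circ_{jk}\zeta_{jk}$ with independent standard real Gaussians $\zeta_{jk}$.

\subsubsection{Smooth Functions of the Hamiltonian}

Let $g(E)=\sum_lc_le^{-iEt_l}$ be a finite sum with $|g|\le1$, $\sum_l|c_l|\le V$ and $|t_l|\le T$, where $V\ge1$ and $1\le T\le D^{1-\epsilon_0}$. Put $\kappa=D^\epsilon\sqrt{T/D}+D^{-1/5}$. For any $\xi$,
\begin{equation}
\mathrm{Prob}\big[\Omega\ \text{and}\ \Delta(g(H),H)>CV^3\kappa\big]\le e^{-\sqrt D}.
\label{smooth}
\end{equation}
The derivation separates one row from its minor, as is usual for matrix entries~\cite{PRS,ES}. We may assume $V^3\kappa\le1$, since $\Delta$ is bounded on $\Omega$.

Fix $j$. Let $K$ be the minor without row and column $j$, let $x/\sqrt D$ be the off-diagonal part of that column, and put $A(u)=(e^{-iHu})_{jj}$. By the Schr\"odinger equation, the off-diagonal part of column $j$ of $e^{-iHt}$ is
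\begin{equation}
-\frac{i}{\sqrt D}\int_0^tA(u)\,e^{-iK(t-u)}x\,du .
\label{duhamel}
\end{equation}
Replacing $A$ by $a_0$ makes an error of squared norm $\int|\Phi|^2d\omega$. Here, $\Phi(E)=\int_0^t(A-a_0)e^{iEu}du$ and $\omega$ is the spectral measure of $K$ in the vector $x/\sqrt D$.

Schur's formula reads $1/G_{jj}=H_{jj}-z-\int d\omega/(E-z)$. At $\mathrm{Im}\,z=1/T$, Equation~(\ref{local}) bounds its left side, so $\omega(J)\le C/T$ for every interval $J$ of length $1/T$. Now sum Gallagher's bound~\cite{Gallagher}, $\sup_J|\Phi|^2\le\int_J(T|\Phi|^2+2|\Phi\Phi'|)$, over such intervals. Two uses of Plancherel's identity give
\[
\int|\Phi|^2d\omega\le C\int_0^T|A-a_0|^2du\le C\int|G_{jj}-G^0|^2(E+i/T)\,dE\le C\kappa^2 .
\]
In the last step, we used (\ref{local}) for $|E|\le5$. For $|E|>5$, Cauchy's formula on the rectangle with corners $\pm4\pm i$ gives $|G_{jj}-G^0|\le CD^{\epsilon-1/2}/|E|$.

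Summing over $l$, the off-diagonal part of column $j$ of $g(H)$ is within $CV\kappa$ in norm of $y/\sqrt D$, where
\[
y=\tilde g(K)x,\qquad \tilde g(E)=\int\frac{g(E')-g(E)}{E'-E}\,\rho(E')\,dE' .
\]
The diagonal entry of $g(H)-a$ is $O(V\kappa)$ by (\ref{L1}). Thus $d(\mu_j,\mu_y)\le CV\kappa$, with $\mu_y$ the empirical distribution of the components of $y$.

Expand $g=\sum_kg_ku_k$ in the Chebyshev polynomials that are orthonormal for $\rho$. Their recurrence $Eu_k=u_{k+1}+u_{k-1}$ gives $\tilde u_k=u_{k-1}$. Hence $\tilde g-g_1$ has mean zero under $\rho$, and it has the same mean square and mean squared modulus as $g^\circ=g-g_0-g_1E$. By (\ref{duhamel}), $\tilde g$ is a superposition of exponentials with times at most $T$ and total weight at most $CV$. Applying (\ref{L1}) to $K$, the matrix $X=\tilde g(K)-g_1$ therefore satisfies $\|X\|\le CV$ and
\[
|X_{kl}|\le CV\kappa,\qquad \sum_l|X_{kl}|^2=\int|g^\circ|^2\rho+O(V^2\kappa),\qquad \sum_lX_{kl}^2=\int(g^\circ)^2\rho+O(V^2\kappa).
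\]
Also by (\ref{L1}), $g_1$ and these two integrals agree with the three parameters in (\ref{Y}) up to $O(V^2\kappa)$.

The vector $x$ is independent of $K$, and $y_k=g_1x_k+\sum_lX_{kl}x_l$. Drop the term $l=k$ from the sum and replace the other $x_l$, one at a time, by Gaussians. The replacements change the characteristic function by at most $C|\theta|^3\sum_l|X_{kl}|^3$. We obtain
\[
d\big(\E_x\mu_y,\cL(g(H),H)\big)\le CV^3\kappa .
\]

It remains to bound the fluctuations of $\mu_y$. Condition on $|x_l|\le D^\epsilon$ for all $l$, which preserves independence and changes the means negligibly. The function $v(\mu_y)$ is convex in $x$. The real and imaginary parts of $\hat\mu_y(\theta)$ become convex on adding the convex function $\frac12\int(\theta\cdot y)^2d\mu_y$. On the cube, all these functions have Lipschitz constant at most $CV^2(1+|\theta|)^2D^{\epsilon-1/2}$. By Talagrand's inequality and integration over $\theta$, the sub-Gaussian norm of $d(\mu_y,\E_x\mu_y)$ is at most $CV^2D^{2\epsilon-1/2}$. This distance exceeds $V^2D^{-1/5}$ with probability at most $2\exp(-cD^{3/5-4\epsilon})$. A union bound over $j$ proves (\ref{smooth}).

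Take $V=1$, $T=D^{1-\epsilon_0}$ and a grid of times with spacing $1/D$. Equations (\ref{dd})--(\ref{smooth}) then prove the second statement of Result~1.

\subsubsection{Step Functions}

From now on, $s=D^{-1/100}$. Fix a partition of the eigenvalue indices into at most $1/s$ consecutive groups, with projectors $P_l$. Except with probability smaller than any power of $1/D$,
\begin{equation}
\sup_{|a_l|\le1}\Delta\Big(\sum_la_lP_l,\,H\Big)\le C\sqrt s .
\label{step}
\end{equation}

Indeed, take the $2\pi$-periodic step function with values $a_l$ and jumps at the $E_\alpha^0$ that separate the groups. Let $g$ be its Fej\'er mean of degree $T=\lceil s^{-4}\rceil$. Then $|g|\le1$, and Parseval's identity allows $V=Cs^{-2}$. At distances larger than $s^2$ from the jumps, $g$ is within $Cs^2$ of the step function. By rigidity, only a fraction $Cs$ of the eigenvalues lie closer, so $\|g(H)-\sum_la_lP_l\|_2\le C\sqrt s$. The trigonometric polynomials of degree $T$ bounded by one have a $1/D$-net in the supremum norm with at most $(3D)^{4T+2}$ elements. Since $V^3\kappa\le s$, a union bound in (\ref{smooth}) gives (\ref{step}).

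\subsection{Eigenstates: Mixing Inside Narrow Energy Windows}\label{eigenstates}

In this subsection and the next, $\xi$ is regular. We use the scales
\begin{equation}
\delta=s^{\nu/48},\qquad \ell=\frac{s}{\delta^2},\qquad n'=\frac{sD}{\delta^4},\qquad n=\frac{sD}{\delta^7},\qquad w=\frac{s}{\delta^8}.
\label{scales}
\end{equation}
The lowest and the highest $\lceil\delta^2D\rceil$ indices form two \emph{edge groups}. The other indices are divided into consecutive \emph{windows} of sizes between $n$ and $2n$. Each window is divided into consecutive \emph{cells} of sizes between $n'$ and $2n'$. Outside the edge groups $\rho\ge c\delta^{2/3}$, so on $\Omega$ every window has energy width at most $w$. Note that $w\le s^{5/6}$.

Let $\cM$ be the set of complex symmetric matrices with $\|M\|\le1$ that are block diagonal with respect to the cells and vanish on the edge groups.

\subsubsection{A Weak Gaussian Perturbation}

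As in dynamical proofs of universality~\cite{ESY}, we add a small Gaussian component. Let $H_r$ be the matrix Ornstein--Uhlenbeck process started at $H$. Its entries at time $r$ have the form (\ref{H}) with $\xi$ replaced by $e^{-r/2}\xi+\sqrt{1-e^{-r}}\,\zeta$, where $\zeta$ is standard Gaussian. Write $H'=H_s=U\Lambda U^T$, with $\Lambda$ ordered and with independent uniform signs for the columns of $U$. Then $\E\|H-H'\|_2\le C\sqrt s$. We claim that every function of $H$ is nearly block diagonal in the eigenbasis of $H'$:
\begin{equation}
\E\,\sup_{|f|\le1}\ \inf_{M\in\cM}\|f(H)-UMU^T\|_2^2\le C\delta^2 .
\label{block}
\end{equation}

This is a rigorous form of the golden rule, by which eigenstates spread over an energy of order $s$. For a GOE matrix $H^G$ and a fixed symmetric $F$, one has $\E H^GFH^G=\langle F\rangle+F/D$. It\^o's formula therefore gives the drift of $e^{i\tau H_r}$ as
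\[
-\frac{i\tau}{2}H_re^{i\tau H_r}-\int_0^\tau(\tau-u)\langle e^{iuH_r}\rangle\,e^{i(\tau-u)H_r}du-\frac{\tau^2}{2D}e^{i\tau H_r}.
\]
For $0\le\tau\le2/\ell$, its mean $\|\cdot\|_2$ norm is at most $C\tau$, by (\ref{L1}) and the integrability of $a_0$. Hence
\[
\frac2D\,\E\sum_{\alpha,\beta}|\langle\psi_\alpha|\psi'_\beta\rangle|^2\big[1-\cos\tau(E_\alpha-E'_\beta)\big]
=2-2\,\mathrm{Re}\,\E\langle e^{-i\tau H}e^{i\tau H'}\rangle\le Cs\tau .
\]

Give the pair $(\alpha,\beta)$ the weight $|\langle\psi_\alpha|\psi'_\beta\rangle|^2/D$. Averaging over $\tau\in[0,2/\ell]$ shows that the pairs with $|E_\alpha-E'_\beta|\ge\ell$ have mean total weight at most $Cs/\ell=C\delta^2$. By rigidity, they include all pairs with $|\alpha-\beta|\ge\ell D$. Count the edge groups as cells for the moment. Only a fraction $C\ell D/n'=C\delta^2$ of the indices lie within $\ell D$ of a cell boundary. The pairs in different cells thus have mean weight at most $C\delta^2$.

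For the cell projectors $\Pi_i,\Pi_i'$ of $H,H'$, this says that $\E\sum_i\|\Pi_i-\Pi_i'\|_2^2\le C\delta^2$. Since $F=f(H)$ commutes with $\Pi_i$,
\[
\Big\|F-\sum_i\Pi_i'F\Pi_i'\Big\|_2^2\le\sum_i\|[F,\Pi_i'-\Pi_i]\|_2^2\le4\sum_i\|\Pi_i-\Pi_i'\|_2^2 .
\]
The right side does not depend on $f$. Dropping the edge blocks costs another $C\delta^2$, which proves (\ref{block}).

\subsubsection{The Cost of Rotating the Eigenstates}

Let $q$ be the density of $\xi'=e^{-s/2}\xi+\sigma\zeta$, where $\sigma^2=1-e^{-s}$. Put $\chi=-q'/q$, and let $I=\E\chi(\xi')^2\ge1$ be the Fisher information. Since $\sigma\chi(\xi')=\E[\zeta\,|\,\xi']$, all moments of $\sigma\chi$ are bounded. If $p_s$ is the density of $e^{-s/2}\xi$, Equation~(\ref{regular}) gives
\[
\E|\sigma\chi|=\int\big|\E_\zeta\,\zeta\,[p_s(x-\sigma\zeta)-p_s(x)]\big|\,dx\le C\sigma^\nu .
\]
Combining this with the third moment by the Cauchy--Schwarz inequality,
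\begin{equation}
sI\le Cs^{\nu/4}=C\delta^{12}.
\label{fisher}
\end{equation}
This is the only estimate that requires regularity.

Let $\Gamma$ be built as in (\ref{H}) from the variables $\chi(x'_{jk})-x'_{jk}$, where the $x'_{jk}$ define $H'$. Integration by parts shows that these variables are centered, have variance $I-1$, and are uncorrelated with $x'_{jk}$. We first show that, in the eigenbasis of $H'$,
\begin{equation}
\frac1D\,\E\sum_{|E'_\alpha-E'_\beta|\le w}\Gamma_{\alpha\beta}^2\le CIw .
\label{band}
\end{equation}

In $\sigma^2\langle\Gamma e^{iH't}\Gamma e^{-iH't}\rangle$, replace the pairs of entries of $(H',\sigma\Gamma)$, one at a time, by Gaussian pairs with the same covariance (Lindeberg's method~\cite{Chatterjee}). By Duhamel's formula, each derivative with respect to an unscaled entry inserts a matrix of trace norm at most $2/\sqrt D$. Third derivatives are thus bounded by $CD^{-5/2}(1+|t|)^3(1+\|\sigma\Gamma\|)^2$. For all intermediate matrices, Wigner's moment calculation gives $\E\Tr(\sigma\Gamma)^{2k}\le C_kD$ for each $k$, so the last factor costs at most $CD^\epsilon$ on average. There are at most $D^2$ replacements.

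At the end, $H'$ and $\Gamma$ have become a GOE matrix $H^G$ and $\sqrt{I-1}$ times an independent one. The mean of the trace is then $(I-1)(\E|\langle e^{iH^Gt}\rangle|^2+1/D)$. Using (\ref{L1}),
\[
\E\langle\Gamma e^{iH't}\Gamma e^{-iH't}\rangle\le CIa_0(t)^2+Cs^{-1}(1+|t|)^3D^{-1/3}.
\]
Integrate against $we^{-w^2t^2/2}dt$. The left side dominates a constant times the left side of (\ref{band}). The right side is at most $CIw+Cs^{-1}w^{-3}D^{-1/3}\le CIw$. This proves (\ref{band}).

Let ${\cal G}$ be the group of block-diagonal rotations that have one special orthogonal block per window and are the identity on the edge groups. In the coordinates $(U,\Lambda)$, Lebesgue measure on symmetric matrices is Haar measure for $U$ times a measure for $\Lambda$. Condition on $\Lambda$ and on the coset $U{\cal G}=U_0{\cal G}$, and write $U=U_0R$. The density of $R$ with respect to Haar measure on ${\cal G}$ is then proportional to ${\cal P}=\prod_{j\le k}q(x'_{jk})$, evaluated at $H'=U_0R\Lambda R^TU_0^T$. Denote its relative entropy by $\mathrm{KL}$.

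A variation $dH'$ changes $\ln{\cal P}$ by $-\frac D2\Tr[(\Gamma+H')dH']$. Along ${\cal G}$, $dH'$ is a commutator with $H'$, so the second term drops out and
\[
|\nabla_{\cal G}\ln{\cal P}|^2=\frac{D^2}{4}\sum_{\alpha,\beta\ \text{in the same window}}(E'_\alpha-E'_\beta)^2\,\Gamma_{\alpha\beta}^2 .
\]
The logarithmic Sobolev inequality on ${\cal G}$, with (\ref{scales}), (\ref{fisher}) and (\ref{band}), gives
\begin{equation}
\E\,\mathrm{KL}\le\frac CnD^3w^3I=C\,\frac{sI}{\delta^{10}}\,nD\le C\delta^2nD .
\label{KL}
\end{equation}
The dimension of ${\cal G}$ is of order $nD$. The relative entropy per rotation angle therefore vanishes, even when all eigenvalues are known exactly.

\subsection{Time Evolution: Arbitrary Times}\label{alltimes}

For $M\in\cM$, let $\Delta_M(U)=\Delta(UMU^T,U\Lambda U^T)$. Let $\overline\Delta_M$ be the Haar average of $\Delta_M(UR)$ over $R\in{\cal G}$. We first bound this average and then remove it.

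\subsubsection{Randomly Rotated Eigenstates}

Fix $H'$ satisfying (\ref{local}), (\ref{L2}) and (\ref{step}), the groups in (\ref{step}) being the windows and the edge groups. Using $\xi$ instead of $\xi'$ in (\ref{Y}) changes $\Delta$ by $O(\sqrt s)$, so (\ref{step}) holds with either. We show that
\begin{equation}
\overline\Delta_M\le C\sqrt s\qquad\text{for all }M\in\cM .
\label{mean}
\end{equation}

Let window $l$ have size $n_l$ and projector $P_l$. Write the corresponding block of $M$ as $a_l+M_l$, with $M_l$ traceless. Let $\Sigma_l$ be the $2\times2$ Gram matrix of $\mathrm{Re}\,M_l$ and $\mathrm{Im}\,M_l$ for the trace scalar product divided by $n_l$. Put $F=URMR^TU^T$ and $\bar F=\sum_la_lP_l$. Fix a column $j$. The vectors $P_l(F-\bar F)|\phi_j\rangle$ are independent for different $l$, and we regard each as a pair of real vectors.

A bounded quadratic form in a uniform unit vector of $\mathbb R^{n_l}$ has variance $O(1/n)$. It follows that the component of this pair along $P_l|\phi_j\rangle$ has mean square $O((P_l)_{jj}/n)$. It also follows that the remaining part has Gram matrix $(P_l)_{jj}[\Sigma_l+O(n^{-1/2})]$, with the error measured in mean absolute value. The law of that part is invariant under rotations of the remaining $n_l-1$ directions of the window.

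Let $z_l\in\mathbb C^D$ have independent centered Gaussian components with covariance $\Sigma_l$. The vector $P_lz_l/\sqrt D$ has the same three properties, with $n_l/D$ in place of $(P_l)_{jj}$. A rotation-invariant pair is distributed as a uniform orthonormal pair times the independent square root of its Gram matrix. We couple the two vectors by using the same orthonormal pair. By the Powers--St{\o}rmer inequality and (\ref{L2}),
\[
\E_R\Big\|(F-\bar F)|\phi_j\rangle-\frac{z}{\sqrt D}\Big\|^2\le C\sum_l\Big|(P_l)_{jj}-\frac{n_l}{D}\Big|+\frac C{\sqrt n}\le s,\qquad z=\sum_lP_lz_l .
\]

The Gaussian vector $z$ has a bounded covariance operator. Each of its components has covariance $\sum_l(P_l)_{kk}\Sigma_l=\Sigma+O(s)$, where $\Sigma=\sum_ln_l\Sigma_l/D$. Consider the empirical distribution of $\sqrt D(\bar F-a)|\phi_j\rangle+z$. By the Gaussian Poincar\'e inequality, its second moment has variance $O(1/D)$ and its characteristic function has variance $O(|\theta|^2/D)$. With ${\cal N}_\Sigma$ the centered Gaussian law of covariance $\Sigma$, we conclude that
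\[
\E_R\,d\big(\mu_j(F),\,\mu_j(\bar F)*{\cal N}_\Sigma\big)\le C\sqrt s .
\]

On average over $j$, Equation~(\ref{step}) allows us to replace $\mu_j(\bar F)$ by $\cL(\bar F,H')$. Let $\bar H$ be $H'$ with the eigenvalues in each window replaced by their mean. The matrix $F-\bar F$ is trace-orthogonal to $1$, $\bar H$, $\bar F$ and $\bar F^\dagger$, so
\[
\cL(\bar F,\bar H)*{\cal N}_\Sigma=\cL(F,\bar H).
\]
Both $H'$ and $UR\Lambda R^TU^T$ are within $w\le\sqrt s$ of $\bar H$. Equation~(\ref{lip}) now gives (\ref{mean}).

\subsubsection{The Actual Eigenstates}

In $\Delta_M(UR)$, the law $\cL$ does not depend on $R$. The function is therefore $C/\sqrt D$-Lipschitz in $R$ for the Hilbert--Schmidt norm. Under Haar measure, it is sub-Gaussian with variance parameter $C/(nD)$.

The set $\cM$ lies in the $\|\cdot\|_2$ unit ball of a real space of dimension at most $4n'D$. It thus contains a $\delta$-net $\cM_0$ with
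\[
\ln|\cM_0|\le4n'D\ln(3/\delta)\le C\delta^2nD .
\]
Let $\Xi=\max_{M\in\cM_0}(\Delta_M-\overline\Delta_M)$. We pass from Haar measure to the actual conditional law of $R$ with the Gibbs variational principle, as in Ref.~\cite{RZ}:
\[
\delta nD\;\E\,\Xi\le\E\,\mathrm{KL}+\E\ln\int_{\cal G}e^{\delta nD\,\Xi}\,dR\le\E\,\mathrm{KL}+\ln|\cM_0|+C\delta^2nD .
\]
By (\ref{KL}), $\E\,\Xi\le C\delta$. Equations (\ref{lip}) and (\ref{mean}) then give $\E\sup_{M\in\cM}\Delta_M\le C\delta$. Finally, (\ref{lip}) and (\ref{block}) give
\[
\E\sup_{|f|\le1}\Delta(f(H),H)\le C\delta .
\]
With (\ref{dd}) and Jensen's inequality, this completes the proof of Result~1.

\subsection{Shannon and Entanglement Entropies}\label{entropies}

\subsubsection{The Evolved State}

Fix an admissible $t$, and condition on a spectrum that satisfies rigidity. Then $\langle H\rangle$ and $\langle H^2\rangle-1$ are $O(D^{-1/2})$, so
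\begin{equation}
v=1-W+O(D^{-1/2}),\qquad \E_YY^2=a(2t)-a(t)^2+O(D^{-1/2}),\qquad \E_Y|Y|^{2k}\le C_kv^k .
\label{moments}
\end{equation}
We show that $|\Psi(t)\rangle$ can be coupled with conditionally independent copies $Y_k$ of $Y$ so that
\begin{equation}
\E\,\|\Psi(t)-\tilde\Psi\|^2\le CD^{-c},\qquad |\tilde\Psi\rangle=a\,|\phi_{ini}\rangle+\frac1{\sqrt D}\sum_{k\ne ini}Y_k|\phi_k\rangle .
\label{state}
\end{equation}

Permutations of the basis preserve the spectrum and the law of $H$. Result~1 therefore gives $\E\,d_W^2(\mu_{ini},\cL)\le CD^{-c}$. Any part of $\cL$ with mass $1/D$ has second moment $O(D^{-1/2})$, so
\[
|\langle\phi_{ini}|\Psi(t)\rangle-a|\le d_W(\mu_{ini},\cL)+CD^{-1/4}.
\]
This proves the statement about $W_{ini}$. It also shows that the empirical distribution of the other $D-1$ rescaled amplitudes is close to $\cL$, with a power-law error. By (\ref{dd}), the same holds for an independent sample of $D-1$ copies of $Y$.

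Match the two lists optimally, and then relabel the matched pairs by a uniform random permutation. Both lists are exchangeable, so each keeps its law. This gives (\ref{state}).

Define the entropies of unnormalized vectors by the same formulas as before, and let $\eta=\|\Psi-\tilde\Psi\|$. Normalizing $\tilde\Psi$ and applying the Fannes--Audenaert inequality shows that either entropy satisfies
\begin{equation}
|S(\Psi)-S(\tilde\Psi)|\le C(1+\eta)^2(\eta+1/D)\ln D .
\label{fannes}
\end{equation}

The Shannon entropy of $\tilde\Psi$ is a sum of independent terms. Up to fluctuations $O(D^{-1/2}\ln D)$, it equals
\begin{equation}
-W\ln W+v\ln D-\E_Y\big[|Y|^2\ln|Y|^2\big].
\label{shannon}
\end{equation}
With (\ref{moments})--(\ref{fannes}), this proves (\ref{R2a}). The relabeling does not affect $S_{Sh}$, so for each $H\in\Omega$, each $t$ and each initial state, the error is at most $C[d_W(\mu_{ini},\cL)+D^{-c}]\ln D$. Result~1 then gives the last statement of Result~2.

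\subsubsection{Entanglement}

Regard $\tilde\Psi$ as a block-diagonal $D_A\times D_B$ matrix. Delete the $Y_k$ that share a row or a column with the initial state. The mean squared norm removed is at most $C(D_A+D_B)/D$, and (\ref{fannes}) bounds its effect by the error in (\ref{R2b}). The reduced density matrix is now the direct sum of the number $W$ and one random block for each $i$. We may assume $v>0$.

A block of size $m\times m'$ with $\lambda=m/m'\le1$ contributes the spectrum of $(vm'/D)Q$. Here, $Q=\sum_{l=1}^{m'}y_ly_l^\dagger/m'$, and the $y_l\in\mathbb C^m$ have independent components distributed as $Y/\sqrt v$. We need the Marchenko--Pastur law with a rate that is uniform in $\lambda$ and in $\E_YY^2$. The usual resolvent argument~\cite{BS} provides it.

For $u>0$, let $h=\Tr(Q+u)^{-1}/m$ and $q_l=y_l^\dagger(Q_l+u)^{-1}y_l/m'$, where $Q_l$ omits the $l$th term. The fourth moments are bounded, and omitting a term changes the trace of the resolvent by at most $1/u$. Hence $\E_Y|q_l-\lambda h|\le C\sqrt m/(m'u)$, and
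\[
1-uh=\frac1m\sum_l\frac{q_l}{1+q_l}=\frac{h}{1+\lambda h}+O\Big(\frac1{u\sqrt m}\Big)
\]
in mean absolute value. The Marchenko--Pastur value $h_0$ solves this equation without the error. Since $uh+h/(1+\lambda h)$ has slope at least $u$ in $h$, we get $u\,\E_Y|h-h_0|\le C/(u\sqrt m)$.

Now use
\[
x\ln x=\int_0^\infty\Big(\frac{x}{1+u}-\frac{x}{x+u}\Big)du .
\]
The integrand is bounded by $|x-1|\min(1,x/u^2)$, and $\E_Y\Tr Q^2\le Cm$. The ranges $u<1/m$ and $u>m$ therefore contribute $O(1/m)$ to $\Tr(Q\ln Q)/m$. The Marchenko--Pastur average of $x\ln x$ is $\lambda/2$~\cite{Page}, so
\[
\E_Y\Big|\frac{\Tr Q}{m}-1\Big|\le\frac C{\sqrt m},\qquad \E_Y\Big|\frac{\Tr\, Q\ln Q}{m}-\frac\lambda2\Big|\le\frac{C\ln(2m)}{\sqrt m}.
\]

Adding the blocks gives the entropy $-W\ln W-v\ln v+v\ln N_{vN}$. By the Cauchy--Schwarz inequality, the mean error is at most
\[
C\ln D\sum_i\frac{m_im_i'}{D\sqrt{m_i}}\le C\ln D\,\Big(\sum_i\frac{m_i'}{D}\Big)^{1/2}\le C\sqrt{\frac{D_A+D_B}{D}}\,\ln D .
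\]
The loss of one row and one column in one block changes the sum by no more than this order. Equation~(\ref{R2b}) follows, and Result~2 is proved.

\subsection{Relaxation and Saturation}\label{relaxation}

\subsubsection{The Transient}

For $|t|\le D^{1-\epsilon_0}$, Equation~(\ref{L1}) allows us to replace $a$ and $b$ by the Bessel functions (\ref{bessel}). This changes (\ref{shannon}) by $O(D^{-c})$. The curves are then deterministic, with $W=a_0(t)^2$ and
\[
Y=b_0(t)\,\xi+Z,\qquad \E_Y|Z|^2=1-a_0(t)^2-|b_0(t)|^2,\qquad \E_YZ^2=a_0(2t)-a_0(t)^2-b_0(t)^2 .
\]

For the GOE, $Y$ is Gaussian. Then $|Y|^2/v$ is a unit exponential variable times the independent factor $1+r\cos\varphi$, where $\varphi$ is uniform and $r=|\E_YY^2|/v$. The average of $x\ln x$ is $1-\gamma_e$ for the first factor, with $\gamma_e$ Euler's constant. For the second, it is $1-u+\ln[(1+u)/2]$ with $u=\sqrt{1-r^2}$. Thus
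\begin{equation}
N_{Sh}^{GOE}(t)=\frac{2e^{\gamma_e-2+u}}{1+u}\,D,\qquad r=\frac{|a_0(2t)-a_0(t)^2|}{1-a_0(t)^2}.
\label{NGOE}
\end{equation}
As $t\to0$, the amplitudes are real up to a common phase. Then $r\to1$, and $N_{Sh}$ has the eigenstate value $0.482D$. At long times $r\to0$, and $N_{Sh}$ rises to $e^{\gamma_e-1}D\approx0.655D$, the known value for complex random vectors. This accounts for the excess found in Ref.~\cite{TKTS}. It also shows that no constant $N$ makes (\ref{ansatz}) asymptotically exact for the Shannon entropy.

For general entries, the limiting ratio $N_{Sh}/D$ tends to $\exp(-\E\,\xi^2\ln\xi^2)$ as $t\to0$. This equals $e^{2/3}/3\approx0.649$ for the box distribution and $1$ for random signs. The dependence on $\xi$ disappears at every zero of $J_2(2t)$ and fades as $t$ grows. The entanglement curve never depends on $\xi$.

\subsubsection{Saturation}

By rigidity, an energy interval of length $1/T$ with $1\le T\le\sqrt D$ contains at most $CD/T$ levels. Bounding a time window by a Gaussian, we get for every $t_0$
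\[
\frac1T\int_{t_0}^{t_0+T}\big(|a(t)|^2+|b(t)|^2+|a(2t)|^2\big)dt\le\frac C{D^2}\sum_{\alpha,\beta}e^{-T^2(E_\alpha-E_\beta)^2/2}\le\frac CT .
\]
Longer windows can be covered by shorter ones. Expression (\ref{shannon}) differs from $\ln D+\gamma_e-1$ by at most $C(|a(t)|+|b(t)|+|a(2t)|+D^{-1/2})\ln D$. For regular $\xi$, every $t_0$ and every $T\ge1$, we therefore have
\begin{equation}
\frac1T\int_{t_0}^{t_0+T}\E\,\big|S_{Sh}(t)-\ln(e^{\gamma_e-1}D)\big|\,dt\le CD^{-c}+\frac{C\ln D}{\sqrt T}.
\label{saturation}
\end{equation}
The same holds for $S_{vN}(t)-\ln N_{vN}$, with the additional error in (\ref{R2b}). Saturation is thus seen in every window much longer than $(\ln D)^2$, however late it starts.

\section{References for Realistic Models}\label{sec3}

The spin-1/2 chains of Ref.~\cite{TKTS} have $L$ sites and zero magnetization, and they are cut in half. In this case $D=\binom{L}{L/2}$, $D_A=D_B=2^{L/2}$ and $m_i=m_i'=\binom{L/2}{i}$. The errors in Result~2 are exponentially small in $L$. Equation~(\ref{N}) and the Gaussian approximation of the binomial coefficients give
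\begin{equation}
\ln N_{vN}=\sum_i\frac{m_i^2}{D}\ln\frac D{m_i}-\frac12=\ln D_A-\frac{\ln2}{2}-\frac14+o(1).
\end{equation}
This is the known entropy of random states at half filling~\cite{VR,BD}. It corresponds to $N_{vN}\approx0.551D_A$ for large $L$. For $L=16$, the nine terms of the sum give $0.555D_A$.

The appropriate references for saturation are therefore $\ln(0.655D)$ and about $\ln(0.55D_A)$. They lie above the lines $\ln(0.48D)$ and $\ln(0.48D_A)$, both of which the chaotic next-nearest-neighbor chain was found to cross in Ref.~\cite{TKTS}. Crossing those lines does not by itself mean exceeding the random matrix values.

The GOE curve for $S_{Sh}$ is not an upper bound for general Hamiltonians. Random sign matrices have the same limiting survival probability as the GOE, yet by Section~\ref{relaxation} their Shannon entropy is larger at small fixed $t>0$. Among spin models without a conserved $z$-magnetization, $H=\sum_nS_n^x$ takes a site basis vector to $S_{Sh}=\ln D$ at $t=\pi/2$. The GOE curve never exceeds $\ln(1+0.66D)$.

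\section{Discussion}

We derived the growth of the Shannon and entanglement entropies under real full random matrices without assuming rotation invariance. The conclusions are the following.

\begin{enumerate}
\item For regular entries, most columns of $f(H)$ are distributed as a multiple of the entry variable plus a Gaussian. This holds for all bounded $f$ at once, and hence for the propagator at all times.

\item For large subsystems, Equation~(\ref{ansatz}) is asymptotically exact for the entanglement entropy. Its constant is given by (\ref{N}), including in charge sectors, and does not depend on the entries.

\item For the Shannon entropy, the constant must be replaced by the explicit function $N_{Sh}(t)$. This function depends on the distribution of the entries during the transient.

\item Both entropies saturate at the values for complex random vectors, which differ by constants from the references $\ln(0.48D)$ and $\ln(0.48D_A)$.
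\end{enumerate}

The analysis has the following limitations.

\begin{enumerate}
\item For discrete entries, $sI$ does not vanish as $s\to0$. Times beyond $D^{1-\epsilon_0}$ are not covered in that case.

\item Beyond $D^{1-\epsilon_0}$, Result~2 holds at each time with the coefficients $a$ and $b$ of the actual spectrum. We proved that these are small only on average over time windows.

\item The exponent $c$ is small and has not been optimized, so the bounds do not measure the accuracy at $D\sim10^4$. We also make no claim about the dynamics of interacting spin chains.
\end{enumerate}

\section{Materials and Methods}\label{methods}

The work is analytical and uses no simulations. Besides (\ref{local}), it relies on the following standard inequalities.

\begin{enumerate}
\item \emph{Esseen}~\cite{Feller}. If one of two laws on $\mathbb R$ has a bounded density, their distribution functions differ by at most $\int_{-T}^T|\hat\mu-\hat\mu'|\,dt/|t|+C/T$.

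\item \emph{Talagrand}~\cite{Talagrand}. A convex $L_0$-Lipschitz function of independent variables bounded by $K_0$ differs from its mean by a variable of sub-Gaussian norm at most $CK_0L_0$.

\item \emph{Logarithmic Sobolev inequality and concentration}~\cite{Meckes}. Consider Haar measure on a product of groups $SO(n_l)$, with $n_l\ge n\ge3$ and the Hilbert--Schmidt metric. A smooth positive density $h$ obeys $\int h\ln h\le(C/n)\int h|\nabla\ln h|^2$. A centered $L_0$-Lipschitz function $\Phi$ obeys $\ln\int e^{\lambda\Phi}\le C\lambda^2L_0^2/n$. The constant does not depend on the number of factors.

\item \emph{Gaussian Poincar\'e}. If $z$ is Gaussian with a covariance operator of norm $K_0$, then $\mathrm{Var}\,\Phi(z)\le K_0\,\E|\nabla\Phi|^2$.

\item \emph{Powers--St{\o}rmer}~\cite{PS}. Positive semidefinite matrices obey $\Tr(\Sigma_1^{1/2}-\Sigma_2^{1/2})^2\le\Tr|\Sigma_1-\Sigma_2|$.

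\item \emph{Fannes--Audenaert}~\cite{Audenaert}. Two density matrices of dimension at most $D$ at trace distance $\eta$ have entropies that differ by at most $\eta\ln D-\eta\ln\eta-(1-\eta)\ln(1-\eta)$.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{TKTS} Torres-Herrera, E.J.; Karp, J.; T\'avora, M.; Santos, L.F. Realistic many-body quantum systems vs. full random matrices: static and dynamical properties. {\em Entropy} {\bf 2016}, {\em 18}, 359; arXiv:1608.06636.

\bibitem{FI} Flambaum, V.V.; Izrailev, F.M. Entropy production and wave packet dynamics in the Fock space of closed chaotic many-body systems. {\em Phys. Rev. E} {\bf 2001}, {\em 64}, 036220.

\bibitem{YouGu} You, Y.-Z.; Gu, Y. Entanglement features of random Hamiltonian dynamics. arXiv:1803.10425.

\bibitem{CG} Chernowitz, D.; Gritsev, V. Entanglement dynamics of random GUE Hamiltonians. {\em SciPost Phys.} {\bf 2021}, {\em 10}, 071.

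\bibitem{SC} Senese, R.; Calabrese, P. Dynamics of R\'enyi entanglement entropies and eigenstate thermalization. arXiv:2611.13141.

\bibitem{VZ} Vinayak; \v Znidari\v c, M. Subsystem dynamics under random Hamiltonian evolution. arXiv:1107.6035.

\bibitem{Volya} Volya, A.; Zelevinsky, V. Time-dependent relaxation of observables in complex quantum systems. arXiv:1905.11918.

\bibitem{Mark} Mark, D.K.; Surace, F.; Elben, A.; Shaw, A.L.; Choi, J.; Refael, G.; Endres, M.; Choi, S. A maximum entropy principle in deep thermalization and in Hilbert-space ergodicity. arXiv:2403.11970.

\bibitem{PRS} Pizzo, A.; Renfrew, D.; Soshnikov, A. Fluctuations of matrix entries of regular functions of Wigner matrices. arXiv:1103.1170.

\bibitem{LP} Lytova, A.; Pastur, L. Non-Gaussian limiting laws for the entries of regular functions of the Wigner matrices. arXiv:1103.2345.

\bibitem{ES} Erd\H{o}s, L.; Schr\"oder, D. Fluctuations of functions of Wigner matrices. arXiv:1610.07084.

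\bibitem{CES} Cipolloni, G.; Erd\H{o}s, L.; Schr\"oder, D. Functional central limit theorems for Wigner matrices. arXiv:2012.13218.

\bibitem{BY} Bourgade, P.; Yau, H.-T. The eigenvector moment flow and local quantum unique ergodicity. {\em Commun. Math. Phys.} {\bf 2017}, {\em 350}, 231.

\bibitem{BL} Benigni, L.; Lopatto, P. Quantitative eigenvector universality for generalized Wigner matrices. arXiv:2606.06419.

\bibitem{Deutsch} Deutsch, J.M. Quantum statistical mechanics in a closed system. {\em Phys. Rev. A} {\bf 1991}, {\em 43}, 2046.

\bibitem{FK} Foini, L.; Kurchan, J. Eigenstate thermalization hypothesis and out of time order correlators. {\em Phys. Rev. E} {\bf 2019}, {\em 99}, 042139.

\bibitem{EYY} Erd\H{o}s, L.; Yau, H.-T.; Yin, J. Rigidity of eigenvalues of generalized Wigner matrices. {\em Adv. Math.} {\bf 2012}, {\em 229}, 1435.

\bibitem{EKYY} Erd\H{o}s, L.; Knowles, A.; Yau, H.-T.; Yin, J. The local semicircle law for a general class of random matrices. {\em Electron. J. Probab.} {\bf 2013}, {\em 18}, no. 59.

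\bibitem{Gallagher} Gallagher, P.X. The large sieve. {\em Mathematika} {\bf 1967}, {\em 14}, 14.

\bibitem{ESY} Erd\H{o}s, L.; Schlein, B.; Yau, H.-T. Universality of random matrices and local relaxation flow. {\em Invent. Math.} {\bf 2011}, {\em 185}, 75.

\bibitem{Chatterjee} Chatterjee, S. A generalization of the Lindeberg principle. {\em Ann. Probab.} {\bf 2006}, {\em 34}, 2061.

\bibitem{RZ} Russo, D.; Zou, J. How much does your data exploration overfit? Controlling bias via information usage. {\em IEEE Trans. Inf. Theory} {\bf 2020}, {\em 66}, 302.

\bibitem{BS} Bai, Z.; Silverstein, J.W. {\em Spectral Analysis of Large Dimensional Random Matrices}, 2nd ed.; Springer: New York, 2010.

\bibitem{Page} Page, D.N. Average entropy of a subsystem. {\em Phys. Rev. Lett.} {\bf 1993}, {\em 71}, 1291.

\bibitem{VR} Vidmar, L.; Rigol, M. Entanglement entropy of eigenstates of quantum chaotic Hamiltonians. {\em Phys. Rev. Lett.} {\bf 2017}, {\em 119}, 220603.

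\bibitem{BD} Bianchi, E.; Hackl, L.; Kieburg, M.; Rigol, M.; Vidmar, L. Volume-law entanglement entropy of typical pure quantum states. {\em PRX Quantum} {\bf 2022}, {\em 3}, 030201.

\bibitem{Feller} Feller, W. {\em An Introduction to Probability Theory and Its Applications}, Vol. II, 2nd ed.; Wiley: New York, 1971; Chapter XVI.

\bibitem{Talagrand} Talagrand, M. Concentration of measure and isoperimetric inequalities in product spaces. {\em Publ. Math. IH\'ES} {\bf 1995}, {\em 81}, 73.

\bibitem{Meckes} Meckes, E.S. {\em The Random Matrix Theory of the Classical Compact Groups}; Cambridge University Press: Cambridge, 2019; Chapter 5.

\bibitem{PS} Powers, R.T.; St{\o}rmer, E. Free states of the canonical anticommutation relations. {\em Commun. Math. Phys.} {\bf 1970}, {\em 16}, 1.

\bibitem{Audenaert} Audenaert, K.M.R. A sharp continuity estimate for the von Neumann entropy. {\em J. Phys. A} {\bf 2007}, {\em 40}, 8127.

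\end{thebibliography}
\end{document}
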